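\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\Erk}{\mathbb{E}_{\mathrm{rk}}}
\newcommand{\Einf}{\mathbb{E}_{\ell^\infty}}
\newcommand{\Keq}{\mathcal{K}_{=}}
\newcommand{\Korb}{\mathcal{K}_{\mathrm{orb}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\from}{\colon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
  We show that equality of operators modulo finite rank cannot be obtained
  from orbit equivalence relations by iterating Borel reductions, countable
  unions, Fubini products, and Friedman--Stanley jumps, although every orbit
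  equivalence relation below it is essentially countable. In particular, the
  converse of the Kanovei--Reeken extension of Hjorth's turbulence theorem
  fails, even for $K_\sigma$ equivalence relations. These facts come from a
  dichotomy for equivalence relations induced by pseudometrics whose balls
  satisfy a chain condition.
\end{abstract}

\title[Non-classifiability without turbulence]{Non-classifiability without
  turbulence, and equality modulo finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Given equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, a
\emph{Borel reduction} of $E$ to $F$ is a Borel map $\phi \from X \to Y$ such
that $x \mathrel{E} x' \iff \phi(x) \mathrel{F} \phi(x')$. We write
$E \le_B F$ when there is such a map, and $E <_B F$ when in addition
$F \not\le_B E$. We say that $E$ is \emph{smooth} if it is Borel reducible to
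equality on a Polish space, \emph{$\sigma$-smooth} if it is the union of
countably many smooth subequivalence relations, and \emph{essentially
countable} if it is Borel reducible to a Borel equivalence relation with
countable classes. By an \emph{orbit equivalence relation}, we mean one
induced by a Borel action of a Polish group on a Polish space.

The \emph{jump} of $F$ is the equivalence relation $F^+$ on $Y^\N$ under which
two sequences are related when they meet the same $F$-classes. The
\emph{Fubini product} of equivalence relations $F_n$ relates two sequences
when their $n$th terms are $F_n$-related for all but finitely many $n$. The
Fubini product of copies of equality on $\R$ is denoted by $\Eone$.

Let $\Keq$ be the smallest class of equivalence relations on Polish spaces
that contains equality on every Polish space and is closed under the following
operations:
\begin{enumerate}
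  \item[(a)] Passing to a relation that is Borel reducible to a given one.
  \item[(b)] Taking the intersection of countably many relations on one space,
    or their union when it is an equivalence relation.
  \item[(c)] Taking the jump.
\end{enumerate}
Let $\Korb$ be the larger class obtained by starting from all orbit
equivalence relations instead. Both classes are closed under countable
products, countable disjoint unions, and Fubini products.

Hjorth's turbulence theorem \cite{HjorthBook} implies that the orbit
equivalence relation of a generically turbulent action is not classifiable by
countable structures, and in particular is not essentially countable. By
\cite{HjorthDichotomy} and \cite{Friedman}, this is the only obstruction for
Borel orbit equivalence relations: each of them either lies above a turbulent
one or is Borel reducible to a countable iterate of the jump of equality. The
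relation $\Eone$ shows that jumps do not suffice for more general Borel
equivalence relations, since it is not Borel reducible to any orbit
equivalence relation \cite[Theorem 4.2]{KechrisLouveau}. Kanovei--Reeken
\cite[Theorem 1]{KanoveiReeken} extended Hjorth's theorem to a class that
accommodates $\Eone$. They showed that no generically turbulent orbit
equivalence relation is Borel reducible to a relation built from equality
using unions, intersections, products, Fubini products, and jumps. Every such
relation is in $\Keq$.

This leaves open the converse, which would extend Hjorth's dichotomy to all
Borel equivalence relations: must a Borel equivalence relation outside of the
Kanovei--Reeken class lie above a turbulent one? We show that the answer is
negative:

\begin{introtheorem} \label{intro:converse}
  There is a $K_\sigma$ equivalence relation on a compact metrizable space
  that is not in $\Keq$, and to which no generically turbulent orbit
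  equivalence relation is Borel reducible.
\end{introtheorem}

The example is a familiar one. Endow the closed unit ball of the algebra of
bounded operators on $\ell^2$ with the weak operator topology, and let $\Erk$
be the equivalence relation on it given by
$S \mathrel{\Erk} T \iff \rank(S - T) < \infty$. Smythe \cite{Smythe} observed
that $\Eone \le_B \Erk$, and concluded that $\Erk$ is not Borel reducible to
an orbit equivalence relation. The following fact strengthens his conclusion.
It also shows that Theorem \ref{intro:converse} cannot be circumvented by
using other Polish group actions, either as building blocks or as
obstructions.

\begin{introtheorem} \label{intro:rank}
  The relation $\Erk$ is not in $\Korb$. However, every equivalence relation
  that is Borel reducible both to $\Erk$ and to an orbit equivalence relation
  is essentially countable.
\end{introtheorem}

Let $\Einf$ denote the equivalence relation of having bounded difference on
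$\R^\N$. Rosendal \cite{Rosendal} has shown that every $K_\sigma$ equivalence
relation on a Polish space is Borel reducible to $\Einf$. Theorem
\ref{intro:rank} therefore yields:

\begin{introtheorem} \label{intro:position}
  We have $\Eone <_B \Erk <_B \Einf$, and $\Einf$ is not in $\Korb$.
\end{introtheorem}

All of our pseudometrics take values in $\N \cup \{\infty\}$. Given such a
pseudometric $d$, we use $E_d$ to denote the equivalence relation of being at
finite distance. A \emph{$k$-ladder} of \emph{length} $m$ is a sequence
$(x_i, y_i)_{i < m}$ such that $d(x_i, y_i) > k$ for all $i < m$ and
$d(x_i, y_j) \le k$ for all $i < j < m$. We say that $d$ is \emph{Noetherian}
if, for each $k \in \N$, the lengths of the $k$-ladders are bounded. An
equivalence relation on a Polish space is \emph{Noetherian} if it is of the
form $E_d$, where $d$ is a Noetherian pseudometric that is lower
semicontinuous in some Polish topology with the same Borel sets. The relation
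$\Erk$ is Noetherian, and on such relations the two hierarchies collapse:

\begin{introtheorem} \label{intro:collapse}
  Suppose that $E$ is a Noetherian equivalence relation on a Polish space.
  Then the following are equivalent:
  \begin{enumerate}
    \item The relation $E$ is $\sigma$-smooth.
    \item The relation $E$ is in $\Keq$.
    \item The relation $E$ is in $\Korb$.
  \end{enumerate}
\end{introtheorem}

De Rancourt--Miller \cite[Theorem 1]{deRancourtMiller} have shown that a
$\sigma$-smooth Borel equivalence relation is either essentially countable or
admits a continuous embedding of $\Eone$. Together with Theorem
\ref{intro:collapse}, this gives a characterization of essential countability:

\begin{introtheorem} \label{intro:countable}
  Suppose that $E$ is an equivalence relation on a Polish space that is Borel
  reducible to an orbit equivalence relation. Then $E$ is essentially
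  countable if and only if it is Noetherian.
\end{introtheorem}

The closest precedents for Theorem \ref{intro:countable} that we know of
concern treeable equivalence relations. Clemens--Lecomte--Miller \cite{CLM}
showed that, under a topological assumption on the treeing, such a relation is
essentially countable unless $\Eone$ embeds into it. Zapletal \cite{Zapletal}
has announced that turbulent actions are generically ergodic with respect to
treeable relations. Another extension of Hjorth's theorem appears in
\cite[Chapter 3]{LarsonZapletal}. Our chain condition is that of an equation
in the sense of Pillay--Srour \cite{PillaySrour}. As $\Eone \le_B \Erk$, our
example has no bearing on the conjectures of \cite{KechrisLouveau} concerning
relations to which $\Eone$ is not reducible.

In \S\ref{sec:notation}, we fix our terminology. In \S\ref{sec:noetherian}, we
give examples of Noetherian pseudometrics. In \S\ref{sec:zigzags}, we show
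that generic long paths in suitable graphs have distant endpoints. In
\S\ref{sec:threads}, we string such paths together into convergent sequences,
and in \S\ref{sec:absorbing}, we show that relations in $\Korb$ cannot
distinguish the terms of these sequences from their limits. In
\S\ref{sec:dichotomy}, we prove our dichotomy, from which we deduce Theorems
\ref{intro:converse}--\ref{intro:countable} in \S\ref{sec:primary}.

\section{Notation and definitions} \label{sec:notation}

Given a pseudometric $d$ on $X$, set $B(x, k) = \{y \in X \mid d(x, y) \le k\}$.
When $d$ is Noetherian, we use $\ell(k)$ to denote the greatest length of a
$k$-ladder. The \emph{pullback} of $d$ through $\iota \from X' \to X$ is
$d \circ (\iota \times \iota)$. It is Noetherian if $d$ is, and lower
semicontinuous if $d$ is and $\iota$ is continuous.

A \emph{graph} on $X$ is a set $R$ of \emph{edges}, together with
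\emph{source} and \emph{target} maps $s, t \from R \to X$. We view subsets of
$X \times X$ as graphs by way of the two projections. A \emph{zigzag} of
\emph{length} $N \ge 1$ is a sequence $p = (e_1, \ldots, e_N)$ of edges such
that $t(e_i) = t(e_{i+1})$ for all odd $i < N$ and $s(e_i) = s(e_{i+1})$ for
all even $i < N$. Its \emph{vertices} are given by $z_0(p) = s(e_1)$,
$z_i(p) = t(e_i)$ for odd $i$, and $z_i(p) = s(e_i)$ for even $i > 0$. We use
$Z_N$ to denote the set of zigzags of length $N$, and extend $s$ and $t$ to it
by setting $s(p) = z_0(p)$ and $t(p) = z_N(p)$.

A set $V \subseteq R$ is \emph{$d$-bounded} if there exists $k \in \N$ such
that $d(s(p), t(p)) \le k$ for every zigzag $p$, of any length, whose edges
are in $V$.

A graph is \emph{open} if $X$ and $R$ are nonempty Polish spaces and $s$ and
$t$ are continuous and open. In this case $Z_N$ is closed in $R^N$, and is
therefore Polish. An open graph is \emph{$d$-spreading} if
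$\sup_{e \in R} d(s(e), t(e)) < \infty$ but no nonempty open subset of $R$ is
$d$-bounded.

Our reference for classical descriptive set theory is \cite{Kechris}. If
$f \from P \to X$ is a continuous open map between Polish spaces, then
preimages of comeager sets under $f$ are comeager. Moreover, every comeager
subset of $P$ is comeager in $f^{-1}(x)$ for comeager many $x \in X$ (see
\cite[Theorem A.1]{MellerayTsankov}).

\section{Noetherian pseudometrics} \label{sec:noetherian}

We will use the bound on ladders in the following form:

\begin{lemma} \label{chain}
  Suppose that $d$ is a Noetherian pseudometric and $k \in \N$. Then a
  decreasing sequence of intersections of balls of radius $k$ has at most
  $\ell(k)$ strict inclusions.
\end{lemma}

\begin{proof}
  Suppose that $C_0 \supsetneq \cdots \supsetneq C_m$ are such intersections.
  For each $i < m$, fix $y_i \in C_i \setminus C_{i+1}$, and then $x_i$ such
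  that $B(x_i, k)$ contains $C_{i+1}$ but not $y_i$. Then
  $(x_i, y_i)_{i < m}$ is a $k$-ladder.
\end{proof}

The \emph{rank} of an element of $\C^{\N \times \N}$ is the supremum of the
ranks of its finite submatrices. The argument below is a variant of the
algebraic proof of the skew two families theorem (see \cite{Lovasz, Frankl}).
The same expansion of the determinant is applied to rank conditions in
\cite{GHIS}.

\begin{proposition} \label{rank}
  The pseudometric $d(S, T) = \rank(S - T)$ on $\C^{\N \times \N}$ is lower
  semicontinuous and Noetherian, with $\ell(k) \le \binom{2k+2}{k+1}$.
\end{proposition}

\begin{proof}
  A matrix has rank at most $k$ exactly when its minors of order $k + 1$
  vanish, which is a closed condition.

  Suppose that $(S_i, T_i)_{i < m}$ is a $k$-ladder. By passing to
  sufficiently large corners, we can assume that it consists of $n \times n$
  matrices. For each $i < m$, the expression $\det(U(S_i - T_i)V)$ is a
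  nonzero polynomial in the entries of $U \in \C^{(k+1) \times n}$ and
  $V \in \C^{n \times (k+1)}$, so we can fix $U$ and $V$ at which none of
  these polynomials vanish. The $m \times m$ matrix given by
  $M_{ij} = \det(U S_i V - U T_j V)$ is then triangular with nonzero diagonal
  entries, so it has rank $m$.

  For square matrices $A$ and $B$ of order $k + 1$, the Laplace expansion
  gives
  \begin{equation*}
    \det(A - B) = \sum_{|I| = |J|} \pm \det(A_{I, J}) \det(B_{I^c, J^c}),
  \end{equation*}
  where $I$ and $J$ range over sets of rows and columns and the signs depend
  only on $I$ and $J$. There are
  $\sum_j \binom{k+1}{j}^2 = \binom{2k+2}{k+1}$ terms, so $M$ is a sum of this
  many matrices of rank at most one.
\end{proof}

Taking matrix coefficients identifies the domain of $\Erk$ with a compact
subset of $\C^{\N \times \N}$ and preserves rank. It follows that $\Erk$ is
$K_\sigma$ and Noetherian.

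\begin{proposition} \label{closure}
  The class of Noetherian equivalence relations is closed downward under Borel
  reducibility and contains every essentially countable equivalence relation.
\end{proposition}

\begin{proof}
  For the first assertion, refine the topology of the domain so that the
  reduction is continuous, and pull back the pseudometric.

  For the second, it is now sufficient to consider Borel equivalence relations
  with countable classes. By the Feldman--Moore theorem \cite{FeldmanMoore}
  and a change of topology, we can assume that such a relation is induced by a
  continuous action of a countable group $\Gamma$. Fix a symmetric subadditive
  function $|\cdot| \from \Gamma \to \N$ that vanishes at the identity and for
  which each set $\Gamma_k = \{\gamma \mid |\gamma| \le k\}$ is finite. Let
  $d(x, y)$ be the least $k$ for which $y \in \Gamma_k \cdot x$, or $\infty$
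  if there is none. Then $d$ is a lower semicontinuous pseudometric. If
  $(x_i, y_i)_{i < m}$ is a $k$-ladder, then $y_1, \ldots, y_{m-1}$ are
  distinct elements of $\Gamma_k \cdot x_0$, so $m \le |\Gamma_k| + 1$.
\end{proof}

\begin{remark}
  The path metric of a forest is also Noetherian. Indeed, deleting the first
  and last pairs of a ladder leaves a ladder within a single tree, and every
  finite tree embeds isometrically into the diagonal matrices with the rank
  metric. So Theorem \ref{intro:collapse} applies to every treeing whose path
  metric is lower semicontinuous.
\end{remark}

\section{Zigzags} \label{sec:zigzags}

Throughout this section and the next, we fix an open graph $(R, s, t)$ on a
Polish space $X$. A \emph{box} is a set of the form
$Z_N \cap (V_1 \times \cdots \times V_N)$, where each $V_i \subseteq R$ is
open.

\begin{lemma} \label{open}
  The coordinate projections $Z_N \to R$ and the maps $z_i \from Z_N \to X$
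  are continuous and open.
\end{lemma}

\begin{proof}
  Continuity is clear. Fix a box as above, and $1 \le i \le N$. An edge of
  $V_i$ is the $i$th coordinate of an element of the box if and only if one of
  its ends can be continued backward through $V_{i-1}, \ldots, V_1$ and the
  other forward through $V_{i+1}, \ldots, V_N$. The sets of vertices admitting
  such continuations are obtained from $X$ by repeatedly taking preimages
  under $s$ or $t$, intersections with the sets $V_j$, and images under $s$ or
  $t$, so they are open. Thus the projections are open, and each $z_i$ is the
  composition of a projection with $s$ or $t$.
\end{proof}

The following fact is where the chain condition enters.

\begin{proposition} \label{growth}
  Suppose that $d$ is a lower semicontinuous Noetherian pseudometric on $X$,
  the graph is $d$-spreading, $k \in \N$, and $N > \ell(k)$. Then
  $\{p \in Z_N \mid d(s(p), t(p)) > k\}$ is dense and open.
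\end{proposition}

\begin{proof}
  The set is open by lower semicontinuity. Suppose, towards a contradiction,
  that it misses a nonempty box $P$. Set $r = \sup_{e \in R} d(s(e), t(e))$.
  For all $i \le N$ and $z \in z_i(P)$, define
  \begin{equation*}
    A_i(z) = \{s(p) \mid p \in P \text{ and } z_i(p) = z\}
    \quad \text{and} \quad
    C_i(z) = \bigcap_{x \in A_i(z)} B(x, k).
  \end{equation*}
  The set $A_i(z)$ is nonempty and contained in $B(z, Nr)$, so
  \begin{equation} \label{eq:radius}
    C_i(z) \subseteq B(z, k + Nr).
  \end{equation}

  As $P$ is a box, two of its elements with the same $i$th vertex can be
  spliced at that vertex to form another. It follows that if $p \in P$ and
  $i < N$, then $A_i(z_i(p)) \subseteq A_{i+1}(z_{i+1}(p))$. Our choice of $P$
  also ensures that $t(p) \in C_N(t(p))$. Hence
  \begin{equation} \label{eq:chain}
    C_0(z_0(p)) \supseteq C_1(z_1(p)) \supseteq \cdots \supseteq C_N(z_N(p))
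    \neq \emptyset,
  \end{equation}
  and Lemma \ref{chain} implies that one of these inclusions is an equality.

  For $1 \le i \le N$, let $P_i \subseteq R$ be the $i$th projection of $P$.
  Whether $C_{i-1}(z_{i-1}(p)) = C_i(z_i(p))$ depends only on the $i$th edge
  of $p$. Let $Q_i \subseteq P_i$ be the set of edges for which this equality
  holds. The set of pairs $(z, y) \in z_i(P) \times X$ with $y \notin C_i(z)$
  is the image of the open set $\{(p, y) \in P \times X \mid d(s(p), y) > k\}$
  under the open map $z_i \times \mathrm{id}$, so it is open. Thus each $Q_i$
  is co-analytic, and therefore has the Baire property. The preimages of the
  sets $Q_i$ under the projections cover $P$, so Lemma \ref{open} yields $i$
  for which $Q_i$ is not meager. Fix a nonempty open set $V \subseteq P_i$ in
  which $Q_i$ is comeager.

  Set $(c_s, c_t) = (C_{i-1}, C_i)$ if $i$ is odd, and
  $(c_s, c_t) = (C_i, C_{i-1})$ if $i$ is even, so that
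  $c_s(s(e)) = c_t(t(e))$ for all $e \in Q_i$. If $q$ is a zigzag whose edges
  are in $Q_i$, then
  \begin{equation*}
    c_s(z_0(q)) = c_t(z_1(q)) = c_s(z_2(q)) = \cdots.
  \end{equation*}
  This set is nonempty by \eqref{eq:chain}, so \eqref{eq:radius} gives
  $d(s(q), t(q)) \le 2(k + Nr)$. For each $M \ge 1$, Lemma \ref{open} ensures
  that such zigzags are dense in $Z_M \cap V^M$. By lower semicontinuity, the
  same bound then holds for every zigzag whose edges are in $V$. So $V$ is
  $d$-bounded, the desired contradiction.
\end{proof}

\section{Threads} \label{sec:threads}

Fix a compatible complete metric on $X$, and set $R_n = Z_{2^n}$. By following
one zigzag with the reverse of another, we identify $R_{n+1}$ with the space
$\{(q, p) \in R_n \times R_n \mid t(q) = t(p)\}$, so that
\begin{equation*}
  s(q, p) = s(q) \quad \text{and} \quad t(q, p) = s(p).
\end{equation*}
For $W \subseteq R_n$, set $W^{[2]} = R_{n+1} \cap (W \times W)$. As
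$t \from R_n \to X$ is continuous and open, so too are both projections from
$R_{n+1}$ to $R_n$. In particular, if $W$ is open and $A$ is comeager in $W$,
then $A^{[2]}$ is comeager in $W^{[2]}$.

A \emph{thread} is a sequence $(p_n, W_n)_{n \in \N}$ such that, for all
$n \in \N$:
\begin{enumerate}
  \item The set $W_n \subseteq R_n$ is an open neighborhood of $p_n$, and
    $s(W_n)$ has diameter at most $2^{-n}$.
  \item We have $W_{n+1} \subseteq W_n^{[2]}$ and $t(p_{n+1}) = s(p_n)$.
\end{enumerate}
Given a thread, we always write $x_n = s(p_n)$, so that $p_{n+1}$ is a zigzag
from $x_{n+1}$ to $x_n$. The sets $s(W_n)$ decrease, so $(x_n)_{n \in \N}$
converges to a point $x_\infty$ that lies in the closure of each of them.

A \emph{history} is a sequence $(p_0, \ldots, p_n)$ such that $p_i \in R_i$
for all $i \le n$ and $t(p_{i+1}) = s(p_i)$ for all $i < n$. A \emph{rule} is
an arbitrary function assigning to each history an open neighborhood of its
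last term. A thread \emph{obeys} a rule $\rho$ if
$W_n \subseteq \rho(p_0, \ldots, p_n)$ for all but finitely many $n$. We say
that \emph{almost every} thread has a given property if there are comeager
sets $D_n \subseteq R_n$ and countably many rules such that the property holds
of every thread that obeys these rules and satisfies $p_n \in D_n$ for all
$n$. The properties that hold of almost every thread are closed under
countable conjunctions.

\begin{proposition} \label{existence}
  If almost every thread has a given property, then some thread has it.
\end{proposition}

\begin{proof}
  Fix comeager sets $D_n \subseteq R_n$ and rules $\rho_j$. Set $C_0 = X$, and
  let $C_{j+1}$ be the set of $x \in C_j$ such that, for all $n$, the set
  $D_n \cap s^{-1}(C_j)$ is comeager in the fiber
  $\{p \in R_n \mid t(p) = x\}$. Each $C_j$ is comeager, thus so too is
  $C = \bigcap_j C_j$. If $x \in C$, then $D_n \cap s^{-1}(C)$ is comeager in
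  this fiber for all $n$.

  Fix $p_0 \in D_0 \cap s^{-1}(C)$. Given $p_n$, choose an open neighborhood
  $W_n$ of $p_n$ that is contained in $\rho_j(p_0, \ldots, p_n)$ for all
  $j \le n$, is contained in $W_{n-1}^{[2]}$ if $n > 0$, and satisfies the
  diameter condition. The open set $W_n^{[2]}$ meets the fiber over $s(p_n)$,
  since it contains $(p_n, p_n)$. As $s(p_n) \in C$, there exists
  $p_{n+1} \in W_n^{[2]} \cap D_{n+1} \cap s^{-1}(C)$ with
  $t(p_{n+1}) = s(p_n)$. The resulting thread is as desired.
\end{proof}

\begin{lemma} \label{generic}
  Suppose that $C \subseteq X$ is comeager, $\mathcal{A}_n$ is a countable
  family of subsets of $R_n$ with the Baire property for all $n \in \N$, and
  $\alpha$ is a partial function sending histories $(p_0, \ldots, p_n)$ to
  elements of $\mathcal{A}_n$ containing $p_n$. Then almost every thread has
  the following properties:
  \begin{enumerate}
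    \item The points $x_n$ and $x_\infty$ are all in $C$.
    \item If $A \in \mathcal{A}_n$ is comeager in $W_n$, then $p_n \in A$.
    \item For all but finitely many $n$, if $\alpha(p_0, \ldots, p_n)$ is
      defined, then it is comeager in $W_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), we can assume that $C$ is dense and open. Use the comeager sets
  $s^{-1}(C)$, together with a rule which, when $s(p_n) \in C$, assigns a
  neighborhood $W$ of $p_n$ for which the closure of $s(W)$ is contained in
  $C$.

  For (2) and (3), let $D_n$ be the set of $p \in R_n$ such that, for all
  $A \in \mathcal{A}_n$, we have $p \in A$ exactly when $A$ is comeager in a
  neighborhood of $p$. This set is comeager (see
  \cite[Theorem 8.29]{Kechris}). Use these sets, together with a rule
  assigning a neighborhood of $p_n$ in which $\alpha(p_0, \ldots, p_n)$ is
  comeager whenever there is one.
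\end{proof}

\begin{proposition} \label{escape}
  Suppose that $d$ is a lower semicontinuous Noetherian pseudometric on $X$
  and the graph is $d$-spreading. Then almost every thread satisfies
  $d(x_0, x_\infty) = \infty$.
\end{proposition}

\begin{proof}
  Fix $k \in \N$. By Proposition \ref{growth}, almost every thread satisfies
  $d(x_{n+1}, x_n) > 2k$ for all sufficiently large $n$, and therefore
  $d(x_0, x_n) > k$ for infinitely many $n$. The set
  $U = X \setminus B(x_0, k)$ is open and depends only on $p_0$. So there is a
  rule which, when $x_n \in U$, assigns a neighborhood $W$ of $p_n$ for which
  the closure of $s(W)$ is contained in $U$. Hence almost every thread
  satisfies $d(x_0, x_\infty) > k$.
\end{proof}

\section{Absorbing equivalence relations} \label{sec:absorbing}

We say that an analytic equivalence relation $F$ on a Polish space $Y$ is
\emph{absorbing} if, for every open graph on a Polish space $X$ and every
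Borel map $\psi \from X \to Y$, almost every thread has the following
property: if all but finitely many of the points $\psi(x_n)$ lie in a single
$F$-class, then $\psi(x_\infty)$ lies in this class. This notion depends only
on the Borel structure of $Y$.

In each proof below, we fix an open graph on a Polish space $X$. The first
proof is based on the idea of multiplying rapidly shrinking group elements,
which goes back to \cite[\S4]{KechrisLouveau}.

\begin{proposition} \label{orbit}
  Every orbit equivalence relation is absorbing.
\end{proposition}

\begin{proof}
  Suppose that a Polish group $G$ acts on $Y$ in a Borel fashion, and that
  $\psi \from X \to Y$ is Borel. By \cite[Theorem 5.2.1]{BeckerKechris}, we
  can assume that the action is continuous. Fix a compatible complete metric
  $\delta$ on $G$, a countable basis $\mathcal{U}$ for $G$, and a comeager set
  $C \subseteq X$ on which $\psi$ is continuous. For $U \in \mathcal{U}$,
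  define analytic sets by
  \begin{align*}
    A_n(U) &= \{p \in R_n \mid \psi(t(p)) \in U \cdot \psi(s(p))\}, \\
    A_n'(U) &= \{p \in R_n \mid \psi(s(p)) \in U^{-1} U \cdot \psi(t(p))\},
  \end{align*}
  and note that $A_n(U)^{[2]} \subseteq A_{n+1}'(U)$.

  Fix $m \in \N$. To each history $(p_0, \ldots, p_n)$ for which $n \ge m$ and
  $\psi(x_m), \ldots, \psi(x_n)$ lie in a single orbit, recursively assign an
  element $h_n \in G$ with $h_n \cdot \psi(x_m) = \psi(x_n)$, choosing it so
  that $\delta(h_n, h_{n-1}) < 2^{-(n-1)}$ whenever $n > m$ and this is
  possible. If $n > m$, then there also exists $g \in G$ such that
  $\psi(t(p_n)) = g \cdot \psi(s(p_n))$. Choose a neighborhood
  $U \in \mathcal{U}$ of $g$ so small that $\delta(u h_n, h_n) < 2^{-n}$ for
  all $u \in U^{-1} U$, and set $\alpha(p_0, \ldots, p_n) = A_n(U)$.

  Consider a thread that satisfies the conclusions of Lemma \ref{generic} for
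  $C$, $\alpha$, and the sets $A_n(U)$ and $A_n'(U)$, and for which the points
  $\psi(x_n)$ with $n \ge m$ lie in a single orbit. For all sufficiently large
  $n$, the set $A_n(U) = \alpha(p_0, \ldots, p_n)$ is comeager in $W_n$. Then
  $A_{n+1}'(U)$ is comeager in $W_{n+1}$, and therefore contains $p_{n+1}$.
  That is, there exists $u \in U^{-1} U$ with
  $\psi(x_{n+1}) = u \cdot \psi(x_n)$. As $u h_n$ is a candidate for
  $h_{n+1}$, it follows that $\delta(h_{n+1}, h_n) < 2^{-n}$. So
  $(h_n)_{n \ge m}$ converges to some $h \in G$, and
  \begin{equation*}
    h \cdot \psi(x_m) = \lim_{n \to \infty} \psi(x_n) = \psi(x_\infty).
  \end{equation*}
  Almost every thread satisfies the conclusions of Lemma \ref{generic} for all
  $m$ simultaneously, so the proof is complete.
\end{proof}

Our treatment of unions and jumps is in the spirit of the local arguments of
\cite{HjorthBook} and \cite{KanoveiReeken}. Given an analytic equivalence
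relation $F$ on $Y$ and Borel maps $\psi, \psi' \from X \to Y$, define
\begin{equation*}
  A_n(\psi, \psi', F) = \{p \in R_n \mid \psi(s(p)) \mathrel{F} \psi'(t(p))\}.
\end{equation*}

\begin{lemma} \label{persistence}
  Suppose that $F$ is an absorbing equivalence relation on $Y$ and
  $\psi, \psi' \from X \to Y$ are Borel. Then almost every thread has the
  property that, for all $n \in \N$, if $A_n(\psi, \psi', F)$ is comeager in
  $W_n$, then $\psi(x_n) \mathrel{F} \psi(x_\infty)$.
\end{lemma}

\begin{proof}
  As $F$ is symmetric and transitive, we have
  $A_n(\psi, \psi', F)^{[2]} \subseteq A_{n+1}(\psi, \psi, F)$, and likewise
  with $\psi$ in place of $\psi'$. So if $A_n(\psi, \psi', F)$ is comeager in
  $W_n$, then $A_m(\psi, \psi, F)$ is comeager in $W_m$ for all $m > n$. For
  almost every thread, Lemma \ref{generic} then ensures that
  $\psi(x_m) \mathrel{F} \psi(x_{m-1})$ for all $m > n$, and the fact that $F$
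  is absorbing yields the conclusion.
\end{proof}

\begin{proposition} \label{union}
  Suppose that an equivalence relation $F$ on $Y$ is the union of absorbing
  equivalence relations $F_k$, for $k \in \N$. Then $F$ is absorbing.
\end{proposition}

\begin{proof}
  Fix a Borel map $\psi \from X \to Y$. When $p_n \in A_n(\psi, \psi, F)$, set
  $\alpha(p_0, \ldots, p_n) = A_n(\psi, \psi, F_k)$, where $k$ is least for
  which this set contains $p_n$. If the points $\psi(x_n)$ eventually lie in a
  single $F$-class, then $\alpha(p_0, \ldots, p_n)$ is defined for all
  sufficiently large $n$. For almost every thread with this property, Lemmas
  \ref{generic} and \ref{persistence} ensure that, for all sufficiently large
  $n$, there exists $k$ such that $\psi(x_n) \mathrel{F_k} \psi(x_\infty)$.
\end{proof}

\begin{proposition} \label{jump}
  If $F$ is absorbing, then so too is $F^+$.
\end{proposition}

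\begin{proof}
  Fix a Borel map $\psi = (\psi_j)_{j \in \N} \from X \to Y^\N$. Call a thread
  \emph{relevant} if the points $\psi(x_n)$ eventually lie in a single
  $F^+$-class.

  Suppose that $J$ is a partial function from histories to $\N$. We claim
  that, for almost every thread, if the thread is relevant, then
  \begin{equation} \label{eq:track}
    \psi_j(x_n) \mathrel{F} \psi_j(x_\infty),
    \quad \text{where } j = J(p_0, \ldots, p_n),
  \end{equation}
  for all sufficiently large $n$ at which $J$ is defined. To see this, set
  $\alpha(p_0, \ldots, p_n) = A_n(\psi_j, \psi_{j'}, F)$, where
  $j = J(p_0, \ldots, p_n)$ and $j'$ is least for which this set contains
  $p_n$. Along a relevant thread, such a $j'$ exists for all sufficiently
  large $n$ at which $J$ is defined. So the claim follows from Lemmas
  \ref{generic} and \ref{persistence}.

  We apply the claim to the constant functions, as well as to the functions
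  $J_{i,m}$ sending each history $(p_0, \ldots, p_n)$ with $n \ge m$ to the
  least $j$, if any, for which $\psi_i(x_m) \mathrel{F} \psi_j(x_n)$. Consider
  a relevant thread that satisfies its conclusion for all of these functions,
  and fix $m$ such that $\psi(x_m) \mathrel{F^+} \psi(x_n)$ for all $n \ge m$.
  Applying \eqref{eq:track} to the constant functions shows that every
  $F$-class met by $\psi(x_\infty)$ is met by $\psi(x_m)$. Applying it to
  $J_{i,m}$ shows that the $F$-class of $\psi_i(x_m)$ is met by
  $\psi(x_\infty)$. Thus $\psi(x_m) \mathrel{F^+} \psi(x_\infty)$.
\end{proof}

It is immediate from the definition that the class of absorbing equivalence
relations is closed under countable intersections, and closed downward under
Borel reducibility. Propositions \ref{orbit}, \ref{union}, and \ref{jump}
therefore yield:

\begin{theorem} \label{absorbing}
  Every equivalence relation in $\Korb$ is absorbing. \qed
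\end{theorem}

\section{A dichotomy} \label{sec:dichotomy}

The first two results of this section do not require the chain condition. The
last step of the following proof is taken from that of
\cite[Proposition 3.15]{deRancourtMiller}.

\begin{proposition} \label{bounded}
  Suppose that $d$ is a lower semicontinuous pseudometric on a Polish space
  $X$ and $A \subseteq X \times X$ is a $d$-bounded analytic set. Then $A$ is
  covered by countably many smooth subequivalence relations of $E_d$.
\end{proposition}

\begin{proof}
  Fix $k$ witnessing that $A$ is $d$-bounded. Let $Q$ be the analytic
  equivalence relation on $X \times 2$ generated by the pairs
  $((x, 0), (y, 1))$, for $(x, y) \in A$. Every $Q$-class with more than one
  element contains a point of $X \times \{0\}$, from which each of the others
  can be reached by a zigzag. So $(x, i) \mathrel{Q} (y, j)$ implies that
  $d(x, y) \le 2k$.

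  Fix a countable basis $\mathcal{B}$ for $X$. If $U, V \in \mathcal{B}$ and
  $d > 2k$ on $U \times V$, then the $Q$-saturations of $U \times 2$ and
  $V \times 2$ are disjoint analytic sets, so they are separated by a
  $Q$-invariant Borel set (see \cite[Exercise 14.14]{Kechris}). The
  characteristic functions of these countably many sets give a $Q$-invariant
  Borel map $f \from X \times 2 \to 2^\N$. By lower semicontinuity,
  $f(x, i) = f(y, j)$ implies that $d(x, y) \le 2k$.

  For $U \in \mathcal{B}$, set $f_U(x) = f(x, 0)$ if $x \in U$, and
  $f_U(x) = f(x, 1)$ otherwise. The relation of having the same image under
  $f_U$ is a smooth subequivalence relation of $E_d$. If $(x, y) \in A$ and
  $x \neq y$, then there exists $U \in \mathcal{B}$ containing $x$ but not
  $y$, in which case $f_U(x) = f(x, 0) = f(y, 1) = f_U(y)$.
\end{proof}

We next use some standard effective descriptive set theory (see, for example,
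\cite{HKL} and \cite{Gao}). The \emph{Gandy--Harrington topology} on a
recursively presented Polish space is generated by the $\Sigma^1_1$ sets. A
point $x$ is \emph{low} if $\omega_1^x = \omega_1^{\mathrm{CK}}$. The set of
low points is $\Sigma^1_1$, meets every nonempty $\Sigma^1_1$ set, and is
Polish in this topology.

\begin{proposition} \label{kernel}
  Suppose that $d$ is a lower semicontinuous pseudometric on a Polish space
  $X$. Then at least one of the following holds:
  \begin{enumerate}
    \item The relation $E_d$ is covered by countably many $d$-bounded Borel
      sets.
    \item There exist a Polish space $X'$, a continuous map
      $\iota \from X' \to X$, and an open graph on $X'$ that is spreading for
      the pullback of $d$ through $\iota$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By relativizing to a real, we can assume that $X$ is recursively presented
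  and the sets $\{(x, y) \mid d(x, y) \le k\}$ are uniformly $\Delta^1_1$. The
  property of being $d$-bounded is $\Pi^1_1$-on-$\Sigma^1_1$. So the first
  reflection theorem ensures that every $d$-bounded $\Sigma^1_1$ subset of
  $X \times X$ is contained in a $d$-bounded $\Delta^1_1$ set, and the usual
  coding of $\Delta^1_1$ sets shows that the union $U$ of the latter sets is
  $\Pi^1_1$. If $E_d \subseteq U$, then condition (1) holds.

  Otherwise, there exists $r \in \N$ for which the $\Sigma^1_1$ set of pairs
  $(x, y) \notin U$ with $d(x, y) \le r$ is nonempty. Let $R$ be the set of
  its low elements and $X'$ the set of low points of $X$, endowed with the
  Gandy--Harrington topologies of $X \times X$ and $X$. Both spaces are
  nonempty and Polish, and the inclusion $\iota \from X' \to X$ is continuous.
  The two projections send $R$ into $X'$. They are continuous and open, as
  images and preimages of $\Sigma^1_1$ sets under them are $\Sigma^1_1$.
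  Finally, every nonempty open subset of $R$ contains a nonempty $\Sigma^1_1$
  set disjoint from $U$, so it is not $d$-bounded. Thus condition (2) holds.
\end{proof}

We can now establish our dichotomy:

\begin{theorem} \label{dichotomy}
  Suppose that $d$ is a lower semicontinuous Noetherian pseudometric on a
  Polish space $X$. Then exactly one of the following holds:
  \begin{enumerate}
    \item The relation $E_d$ is $\sigma$-smooth.
    \item There exist a Polish space $X'$, a continuous map
      $\iota \from X' \to X$, and an open graph on $X'$ that is spreading for
      the pullback of $d$ through $\iota$.
  \end{enumerate}
  Moreover, if condition (2) holds, then $E_d$ is not in $\Korb$.
\end{theorem}

\begin{proof}
  Propositions \ref{bounded} and \ref{kernel} ensure that at least one of the
  conditions holds. As every $\sigma$-smooth equivalence relation is in
  $\Korb$, it only remains to prove the last assertion.

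  Suppose that condition (2) holds and $E_d$ is in $\Korb$. The two ends of
  every edge have $E_d$-related images under $\iota$, so for every thread, the
  points $\iota(x_n)$ all lie in a single $E_d$-class. By Theorem
  \ref{absorbing}, almost every thread satisfies
  $d(\iota(x_0), \iota(x_\infty)) < \infty$. But the pullback of $d$ is lower
  semicontinuous and Noetherian, so Proposition \ref{escape} ensures that
  almost every thread satisfies $d(\iota(x_0), \iota(x_\infty)) = \infty$.
  This contradicts Proposition \ref{existence}.
\end{proof}

\section{Primary results} \label{sec:primary}

We first check that $\Erk$ falls on the second side of the dichotomy.

\begin{proposition} \label{example}
  The pseudometric $\rank(S - T)$ on the domain of $\Erk$ satisfies condition
  (2) of Theorem \ref{dichotomy}.
\end{proposition}

\begin{proof}
  Let $X'$ be the open unit ball of the Banach space of compact operators on
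  $\ell^2$, with the norm topology, and let $\iota$ be the inclusion. For
  $v \in \ell^2$, let $vv^*$ denote the operator
  $u \mapsto \langle u, v \rangle v$. Define
  \begin{equation*}
    R = \{(T, v) \in X' \times \ell^2 \mid T + vv^* \in X'\},
  \end{equation*}
  and set $s(T, v) = T$ and $t(T, v) = T + vv^*$. The map
  $(T, v) \mapsto (T + vv^*, v)$ is a homeomorphism of the product of the
  compact operators with $\ell^2$, and $R$ is a nonempty open subset of this
  product, so the graph is open. The ends of each edge are at distance at most
  one.

  Suppose that $U \times V \subseteq R$ is nonempty and open, and fix
  $T \in U$ and $m \ge 1$. Choose linearly independent vectors
  $v_1, w_1, \ldots, v_m, w_m \in V$ that are so close to a single point of
  $V$ that
  \begin{equation*}
    T_j = T + \sum_{1 \le i \le j} (v_i v_i^* - w_i w_i^*)
  \end{equation*}
  is in $U$ for all $j \le m$. Then
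  \begin{equation*}
    (T_0, v_1), (T_1, w_1), (T_1, v_2), (T_2, w_2), \ldots, (T_m, w_m)
  \end{equation*}
  is a zigzag from $T$ to $T_m$ whose edges are in $U \times V$, and
  $T_m - T$ has rank $2m$. So $U \times V$ is not bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:collapse}]
  Clearly $(1) \implies (2) \implies (3)$, and Theorem \ref{dichotomy} gives
  $(3) \implies (1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:countable}]
  If $E$ is essentially countable, then it is Noetherian by Proposition
  \ref{closure}. Conversely, suppose that $E$ is Noetherian. Then $E$ is Borel
  and in $\Korb$, so it is $\sigma$-smooth by Theorem \ref{intro:collapse}. As
  $\Eone$ is not Borel reducible to an orbit equivalence relation
  \cite[Theorem 4.2]{KechrisLouveau}, it does not embed into $E$. So
  \cite[Theorem 1]{deRancourtMiller} ensures that $E$ is essentially
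  countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:rank}]
  The first assertion follows from Propositions \ref{rank} and \ref{example}
  and Theorem \ref{dichotomy}. The second follows from Propositions \ref{rank}
  and \ref{closure} and Theorem \ref{intro:countable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:converse}]
  We have seen that $\Erk$ is a $K_\sigma$ equivalence relation on a compact
  metrizable space. As $\Keq \subseteq \Korb$ and generically turbulent orbit
  equivalence relations are not essentially countable, Theorem
  \ref{intro:rank} shows that it is as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:position}]
  The results of Smythe and Rosendal quoted in the introduction give
  $\Eone \le_B \Erk \le_B \Einf$. By Theorem \ref{intro:rank}, neither $\Erk$
  nor $\Einf$ is in $\Korb$, whereas $\Eone$ is, so the first inequality is
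  strict. The translation action of the summable ideal
  $\{a \subseteq \N \mid \sum_{n \in a} 1/(n+1) < \infty\}$ on the power set
  of $\N$ is turbulent (see \cite{HjorthBook}), and its orbit equivalence
  relation is $K_\sigma$. This relation is therefore Borel reducible to
  $\Einf$ but not to $\Erk$, so the second inequality is strict as well.
\end{proof}

\end{document}
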